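# Stein's phenomenon at all confidence levels for non-Euclidean errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An estimator universally dominates the usual estimator of a normal mean if its error, measured in a given norm, is stochastically smaller at every mean. Hwang (1985) and Brown and Hwang (1989) studied this criterion for Euclidean errors. We treat other norms. For every polyhedral norm and every covariance matrix, universal domination is impossible. In particular, no single recentering improves the Tukey, Dunnett or maximum modulus intervals at all confidence levels. We also quantify the obstruction: at critical value $c$, a recentering that preserves coverage can move the intervals by only $O(1/c)$ standard errors, and this order is attained. For independent coordinates and the $\ell_q$ norm with $q\ne2$, we give a complete classification. Universal domination is possible if and only if $2<q<\infty$ and at least three variances are smaller than the largest.

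## 1. Introduction

The usual estimator of three or more normal means is inadmissible under squared error loss (Stein, 1956). The same is true for many other losses (Brown, 1966) and for the usual confidence sphere (Joshi, 1967). Hwang and Casella (1982) showed that recentering the sphere at a positive-part James–Stein estimator can increase its coverage at every mean; see Casella and Hwang (2012) for a review. In these results the improved procedure may depend on the loss or on the confidence level.

Hwang (1985) asked for one estimator that improves under all nondecreasing functions of the error. He called this *universal domination* and showed that it is equivalent to stochastic domination of the error. It is thus a comparison of peakedness (Birnbaum, 1948; Sherman, 1955), restricted to the dilates of one convex set. For Euclidean error, Brown and Hwang (1989) proved that the least squares estimator cannot be universally dominated when its covariance matrix is spherical. They also proved that it can be for nonspherical covariances in large enough dimension, with dimension four sufficing in a special case.

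Many procedures measure error in other norms. Simultaneous confidence intervals use a maximum of linear contrasts, and $\ell_q$ norms interpolate between total and maximal error. We know of no answer to Hwang's question for these norms. We give the answer for all polyhedral norms, and for all non-Euclidean $\ell_q$ norms with independent coordinates.

Two features distinguish this setting from the Euclidean one. First, unequal variances need not help. For a polyhedral norm, the constraint imposed by one face passes to the next until nothing can be shrunk. Second, the answer is not monotone in $q$. Universal domination can occur for every finite $q>2$, but never for $q<2$ or $q=\infty$.

Our proofs build on earlier ideas. From Brown and Hwang (1989) we take the view that large radii are the obstruction. The use of a small, slowly varying perturbation goes back to Brown (1966, 1979), and Brown (1975) studied simultaneous improvement under families of weighted losses. One admissibility step uses the method of Blyth (1951). We prove all the versions that we need.

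Section 2 fixes notation. Section 3 gives a restriction valid for every norm. Section 4 treats simultaneous intervals, and Section 5 treats $\ell_q$ errors. Section 6 states what remains open. The proofs are in the Supplementary Material below.

## 2. Notation for universal domination

### 2.1. Estimators and coverage

Let $X\sim\mathcal N(\theta,\Sigma)$ in $\mathbb R^p$, with $\Sigma$ known and positive definite, and let $\|\cdot\|$ be a norm. An estimator $\delta=\delta(X,U)$ may use an auxiliary variable $U$ that is independent of $X$ and whose law is free of $\theta$. For $c>0$, define
$$
C_\delta(\theta,c)=P_\theta(\|\delta-\theta\|\le c),\qquad C_0(c)=P_\theta(\|X-\theta\|\le c).
$$

**Definition 1.** The estimator $\delta$ *universally dominates* $X$ if $C_\delta(\theta,c)\ge C_0(c)$ for all $\theta$ and $c$, with strict inequality somewhere. If no such $\delta$ exists, $X$ is *U-admissible*.

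All values of $\theta$ give the same null sets, so "almost surely" is unambiguous. Our negative results also cover estimators that use further independent data: fix the parameters of those data and include the data in $U$.

### 2.2. Standardization

Replace $X$, $\theta$ and $\delta$ by their images under $\Sigma^{-1/2}$, and replace the norm by $N(z)=\|\Sigma^{1/2}z\|$. We call this the *standardized model*. In it, $X=\theta+Z$ with $Z\sim\mathcal N(0,I_p)$, and we write $\gamma=\delta-X$. An orthogonal change of coordinates preserves this form.

We use $|x|$ for the Euclidean norm and put $\langle x\rangle=(1+|x|^2)^{1/2}$. The standard normal density in any dimension is $\varphi$, and the univariate upper tail is $\bar\Phi$. The letter $K$ denotes a positive constant that may change from line to line.

## 3. Directions that cannot be shrunk

Call $a\in\mathbb R^p$ *widest* if it maximizes $a'\Sigma a$ subject to $|a'x|\le\|x\|$ for all $x$. Thus $a'X$ has the largest variance among the linear functions controlled by the norm.

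**Theorem 1.** *Let $a$ be widest. Unless $a'\delta=a'X$ almost surely, $\inf_\theta C_\delta(\theta,c)<C_0(c)$ for all sufficiently large $c$.*

The proof, in Appendix A1, places $\theta$ so that the region where the two estimators differ lies just inside the boundary of the ball. The coverage lost there exceeds every possible gain by a factor exponential in $c$.

**Corollary 1.** *If the widest vectors span $\mathbb R^p$, then $X$ is U-admissible. This holds in each of the following cases.*

1. *An irreducible group of linear maps preserves both the norm and the law $\mathcal N(0,\Sigma)$.*
2. *$\Sigma$ is diagonal and the norm is $\ell_q$ with $1\le q<2$.*

Case 1 contains the spherical theorem of Brown and Hwang (1989). When the coordinates are independent with equal variances, it also covers every norm invariant under signed permutations and every unitarily invariant matrix norm.

## 4. Simultaneous confidence intervals

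### 4.1. Polyhedral norms

A norm is *polyhedral* if $\|x\|=\max_{1\le j\le J}|a_j'x|$ for vectors $a_1,\dots,a_J$ spanning $\mathbb R^p$. Then $C_\delta(\theta,c)$ is the joint coverage of the intervals $a_j'\delta\pm c$. The widest vectors may span only a line, so Theorem 1 alone is not enough.

**Theorem 2.** *Let the norm be polyhedral and $\Sigma$ arbitrary. Unless $\delta=X$ almost surely, $\inf_\theta C_\delta(\theta,c)<C_0(c)$ for all sufficiently large $c$. In particular, $X$ is U-admissible in every dimension.*

Appendix A1 proves Theorem 2 by applying the argument of Theorem 1 to the nearest face that $\delta$ disturbs.

### 4.2. The largest possible recentering

In practice each contrast is divided by its standard error. In the standardized model this gives
$$
N(z)=\max_{1\le j\le J}|u_j'z|,\qquad |u_1|=\dots=|u_J|=1. \tag{4.1}
$$
We now allow each interval its own center $u_j'X+\gamma_j(X,U)$, and allow the centers to depend on $c$.

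**Theorem 3.** *Assume (4.1) and fix $c\ge1$. Suppose that the intervals $u_j'X+\gamma_j\pm c$ have joint coverage at least $C_0(c)$ at every $\theta$. Then, for every $j$ and every $x_0\in\mathbb R^p$,*
$$
\int_{|x-x_0|\le1}E\Big[e^{\,c\min\{|\gamma_j(x,U)|,\,1\}}-1\Big]\,dx\le 12\,e\,(2\pi)^{(p-1)/2}J .
$$

The bound is free of $c$ and $x_0$. On every unit ball, therefore, the scaled shift $c\min\{|\gamma_j|,1\}$ has exponential tails. For a fixed family at confidence level $1-\alpha$, the shift is of order at most $\{\log(1/\alpha)\}^{-1/2}$ standard errors in this sense. The proof is in Appendix A3.

### 4.3. Attaining the bound

For a matching construction we use a mild symmetry.

**Condition 1.** In suitable orthonormal coordinates of the standardized model, $p\ge3$ and $N$ is unchanged when any two of the first three coordinates change sign.

**Example 1.** Condition 1 holds for the maximum modulus intervals for three or more independent means. It also holds for Tukey's intervals with at least four groups of equal size, and for Dunnett's intervals with at least four treatment groups of equal size. In the last two cases, take as the first three coordinates the normalized contrasts $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$ of four such groups. Each double transposition of these groups changes the signs of two contrasts and fixes the orthogonal complement of all three. $\square$

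**Theorem 4.** *Assume (4.1) and Condition 1. There is a constant $k>0$, depending only on $N$, with the following property. For every $c_0\ge1$ there is a smooth function $\gamma$ such that $\delta=X+\gamma(X)$ satisfies*
$$
C_\delta(\theta,c)>C_0(c)\qquad\text{for all }\theta\text{ and all }0<c\le c_0,
$$
*and $N(\gamma(x))\ge k/c_0$ on a Euclidean ball of radius at least $kc_0$.*

Thus the order $1/c$ in Theorem 3 is sharp. One recentering can serve all confidence levels up to any bound below one, although by Theorem 2 none serves them all. Appendix A3 derives Theorem 4 from Proposition 1 below.

## 5. Errors in the $\ell_q$ norm

### 5.1. Classification

Let $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_p^2)$, and let $d$ be the number of indices with $\sigma_i<\max_j\sigma_j$. Weighted $\ell_q$ norms reduce to this setting by rescaling the coordinates.

**Theorem 5.** *Let the norm be $\ell_q$, where $1\le q\le\infty$ and $q\ne2$.*

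1. *If $2<q<\infty$ and $d\ge3$, there is a smooth nonrandomized estimator with $C_\delta(\theta,c)>C_0(c)$ for all $\theta$ and all $c>0$. It changes only three coordinates of $X$.*
2. *In every other case, an estimator with $C_\delta(\theta,c)\ge C_0(c)$ for all $\theta$ and $c$ equals $X$ almost surely.*

The proof is in Appendix A4. Part 1 places no restriction on how unequal the smaller variances are, or on how close they are to the largest.

**Example 2.** Take four independent means with variances $(1,\,0.99,\,0.5,\,0.01)$. Then $X$ is universally dominated under $\ell_3$ and under $\ell_{100}$. It is U-admissible under $\ell_1$, $\ell_{1.9}$ and $\ell_\infty$. If $0.99$ is replaced by $1$, it is U-admissible under all five norms. $\square$

### 5.2. One perturbation for many losses

Both positive results rest on the following proposition. It requires no smoothness or convexity of the loss, and its scale parameter $s$ produces the sharp order in Theorem 4.

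**Proposition 1.** *For $0<a\le B$ there exist $\kappa\in(0,1]$ and a smooth function $g:\mathbb R^3\to\mathbb R^3$, depending only on $(a,B)$, with the following property. Let $Z\sim\mathcal N(0,I_3)$ and $s\ge1$, and let $L$ be an even measurable function such that*

(i) *$E\{|L(Z)|e^{|Z|/s}\}\le B$;*

(ii) *$E\{(ZZ'-I_3)L(Z)\}$ is diagonal, with diagonal entries at least $as^2$.*

*Then, for $0<\varepsilon\le\kappa/s$, the function $\gamma(x)=\kappa\varepsilon\,g(\varepsilon x)$ satisfies*
$$
E\,L\{Z+\gamma(\theta+Z)\}<E\,L(Z)\qquad\text{for all }\theta\in\mathbb R^3 .
$$

Appendix A2 gives the proof and an explicit formula for $g$.

## 6. Extensions

We have not classified all pairs of a norm and a covariance matrix. For $1<q<\infty$ with $q\ne2$ and correlated coordinates, Theorem 1 still applies, but the diagonal structure in Proposition 1 can be lost. We leave that case open.

Our results concern known covariance matrices and nonrandom radii. Studentized errors have polynomial tails, so the argument for Theorem 2 does not apply to them. Finally, the positive results establish domination without optimizing the gain, which may be small.

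# Supplementary Material

We work in the standardized model unless stated otherwise. We often use the elementary inequality
$$
\langle x+z\rangle^{-1}\le\sqrt2\,\langle z\rangle\langle x\rangle^{-1}. \tag{A1}
$$

## A1. Rigidity at large radii

**Lemma A1.** *Let $M$ be a seminorm with $M\le N$, $M\ne N$ and $M(\gamma)=0$ almost surely. Put*
$$
r=\inf\{|z|:N(z)=1,\ M(z)<1\}>0 .
$$
*Suppose that $z_0$ and $u$ satisfy $N(z_0)=u'z_0=1$, $|z_0|\le r$, and $|u'z|\le N(z)$ for all $z$. If $P(u'\gamma\ne0)>0$, then $\inf_\theta C_\delta(\theta,c)<C_0(c)$ for all sufficiently large $c$.*

*Proof.* We have
$$
C_\delta(\theta,c)-C_0(c)=P_\theta\{N(Z+\gamma)\le c<N(Z)\}-P_\theta\{N(Z)\le c<N(Z+\gamma)\}. \tag{A2}
$$

First, we bound the gain. On the first event, $M(Z)=M(Z+\gamma)\le c<N(Z)$. Applying the definition of $r$ to $Z/N(Z)$ gives $|Z|>rc$. For $c\ge1$ and every $\theta$, the first term of (A2) is therefore at most
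$$
P(|Z|>rc)\le Kc^p e^{-r^2c^2/2}. \tag{A3}
$$

Second, we find a large loss. After replacing $(z_0,u)$ by $(-z_0,-u)$ if necessary, there is $\eta>0$ with $P(u'\gamma>2\eta)>0$. Let $\ell=\max_{|z|=1}N(z)$ and $\rho=\min\{\eta/\ell,\ \eta r/2\}$. Countably many balls of radius $\rho$ cover $\mathbb R^p$, so there is $x_0$ with
$$
m=\int_{|x-x_0|\le\rho}P\{u'\gamma(x,U)>2\eta\}\,dx>0 .
$$
For $c>\eta$, take $\theta=x_0-(c-\eta)z_0$. If $|x-x_0|\le\rho$, then $z=x-\theta=(c-\eta)z_0+(x-x_0)$ satisfies
$$
N(z)\le c,\qquad u'z\ge c-2\eta,\qquad |z|\le r(c-\eta/2).
$$
If also $u'\gamma>2\eta$, then $N(z+\gamma)\ge u'(z+\gamma)>c$. Hence the second term of (A2) is at least
$$
m(2\pi)^{-p/2}\exp\{-r^2(c-\eta/2)^2/2\}.
$$
This exceeds (A3) for all large $c$. $\square$

**Proof of Theorem 1.** The vector $u=\Sigma^{1/2}a$ maximizes $|u|$ subject to $|u'z|\le N(z)$ for all $z$. By duality, $\max_{|z|=1}N(z)=|u|$. Take $M=0$, so that $r=1/|u|$, and put $z_0=u/|u|^2$. Then $|z_0|=r$ and
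$$
1=u'z_0\le N(z_0)\le|u||z_0|=1 .
$$
Lemma A1 applies, and $u'\gamma$ equals $a'(\delta-X)$ in the original coordinates. $\square$

**Proof of Corollary 1.** The first assertion follows from Theorem 1. In case 1, the span of the widest vectors is nonzero and invariant under the transposed group, which is also irreducible.

In case 2, let $q^*>2$ be the dual exponent. By Hölder's inequality, $\sum_i\sigma_i^2a_i^2$ is maximized on the $\ell_{q^*}$ unit ball when $|a_i|\propto\sigma_i^{2/(q^*-2)}$, or when all $|a_i|=1$ if $q=1$. All coordinates of such a vector are nonzero. Its sign changes are also widest, and they span $\mathbb R^p$. $\square$

**Proof of Theorem 2.** Write $N(z)=\max_j|u_j'z|$. Let $\mathcal I$ be the set of $j$ with $u_j'\gamma=0$ almost surely. Put $M(z)=\max_{j\in\mathcal I}|u_j'z|$, with $M=0$ if $\mathcal I$ is empty. Then $M(\gamma)=0$ almost surely. If $M=N$, then $\gamma=0$ almost surely.

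Otherwise, choose $z_n$ with $N(z_n)=1$, $M(z_n)<1$ and $|z_n|\to r$. For each $n$ there is $j\notin\mathcal I$ with $|u_j'z_n|=1$. Along a subsequence, this index and the sign of $u_j'z_n$ are constant, and $z_n$ converges to some $z_0$. Then $N(z_0)=1$, $|z_0|=r$, and $u'z_0=1$ for $u=u_j$ or $u=-u_j$. Since $j\notin\mathcal I$, Lemma A1 applies. $\square$

## A2. The uniform perturbation

### A2.1. A vector field

**Lemma A2.** *For $0<a\le A$ there is a smooth $g:\mathbb R^3\to\mathbb R^3$ such that, for all $x$,*
$$
|D^jg(x)|\le K\langle x\rangle^{-1-j}\quad(j=0,1,2),\qquad |g_1(x)|\ge\frac{|x_1|}{2\langle x\rangle^2}, \tag{A4}
$$
*and, for all $a_1,a_2,a_3\in[a,A]$,*
$$
\sum_{i=1}^3a_i\,\partial_ig_i(x)\le-\frac{a}{10\langle x\rangle^2}. \tag{A5}
$$
*Here $K$ depends only on $(a,A)$.*

*Proof.* Put $\beta=\{a/(12A)\}^5\le1$, and define
$$
y_i=(1+x_i^2+\beta^2|x|^2)^{1/2},\qquad W_i=y_i^{-4/5}\prod_{j\ne i}y_j^{-3/5},\qquad g_i(x)=-x_iW_i .
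$$
Replacing the constant $1$ in $y_i$ by $x_0^2$ extends $g$ to a smooth function on $\mathbb R^4\setminus\{0\}$ that is homogeneous of degree $-1$. This gives the derivative bounds. Since $y_i^2\le2\langle x\rangle^2$, we have $W_i\ge1/(2\langle x\rangle^2)$, which completes (A4).

Differentiation gives
$$
\partial_ig_i=-W_i\Big\{1-\frac45\,\frac{(1+\beta^2)x_i^2}{y_i^2}-\frac35\sum_{j\ne i}\frac{\beta^2x_i^2}{y_j^2}\Big\}.
$$
We have $(1+\beta^2)x_i^2\le y_i^2$, $\ W_i/W_j=(y_j/y_i)^{1/5}$ and $\beta|x_i|\le y_j$. Therefore
$$
W_i\frac{\beta^2x_i^2}{y_j^2}\le W_j\,\beta^2\Big(\frac{|x_i|}{y_j}\Big)^{9/5}\le\beta^{1/5}W_j ,
$$
and so
$$
\sum_ia_i\,\partial_ig_i\le-\Big(\frac a5-\frac65A\beta^{1/5}\Big)\sum_iW_i=-\frac a{10}\sum_iW_i .
$$
The lower bound on $W_i$ gives (A5). $\square$

### A2.2. Proof of Proposition 1

Let $A_1,A_2,A_3$ be the diagonal entries in (ii). Since $1+|z|^2\le2s^2e^{|z|/s}$, condition (i) gives $A_i/s^2\le2B$. Take $g$ from Lemma A2 with $A=2B$. Below, $K$ and all implied constants depend only on $(a,B)$.

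First, we change variables. We have $|\gamma|\le K\kappa\varepsilon$ and $|D\gamma|\le K\kappa\varepsilon^2$. Take $\kappa$ small enough that $|\gamma|\le1$ and that $D\gamma$ has operator norm at most $1/2$. Then $z\mapsto y=z+\gamma(\theta+z)$ is a diffeomorphism of $\mathbb R^3$. The vector $Z+\gamma(\theta+Z)$ has density $\varphi(y)e^{\lambda(y)}$, where
$$
\lambda(y)=y'\gamma(\theta+z)-\tfrac12|\gamma(\theta+z)|^2-\log\det\{I_3+D\gamma(\theta+z)\}.
$$

Second, we expand $\lambda$. Put
$$
b=\varepsilon/\langle\varepsilon\theta\rangle,\qquad t=1+|y|/s,\qquad \Gamma=D\gamma(\theta).
$$
Then $bs\le\varepsilon s\le\kappa$ and $|z|\le|y|+1\le st$. For $w$ on the segment from $0$ to $z$, we have $\varepsilon|w|\le t$. Thus (A1) and (A4) give
$$
|D^j\gamma(\theta+w)|\le K\kappa(bt)^{1+j}\qquad(j=0,1,2).
$$
Taylor's formula and the identity $z=y-\gamma(\theta+z)$ now yield
$$
\begin{aligned}
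y'\gamma(\theta+z)&=y'\gamma(\theta)+y'\Gamma y+O(\kappa b^3s^3t^6),\\
|\gamma(\theta+z)|^2&=O(\kappa^2b^2t^2),\\
\log\det\{I_3+D\gamma(\theta+z)\}&=\operatorname{tr}\Gamma+O(\kappa b^3st^4+\kappa^2b^4t^4).
\end{aligned}
$$
Because $bs\le\kappa$ and $s\ge1$, each remainder is $O(\kappa^2b^2s^2t^6)$.

The same derivative bounds give $|\lambda|\le K\kappa bst^2$. The global bounds on $\gamma$ and $D\gamma$ give $|\lambda|\le K\kappa\varepsilon st\le K\kappa^2t$, which is at most $t/2$ for small $\kappa$. Using $|e^\lambda-1-\lambda|\le\lambda^2e^{|\lambda|}/2$ and $t^6e^{t/2}\le Ke^{|y|/s}$, we obtain
$$
e^{\lambda(y)}-1=y'\gamma(\theta)+y'\Gamma y-\operatorname{tr}\Gamma+O(\kappa^2b^2s^2e^{|y|/s}).
$$

Third, we integrate against $L\varphi$. The linear term vanishes because $L$ is even. By (i), (ii) and (A5),
$$
\begin{aligned}
E\,L\{Z+\gamma(\theta+Z)\}-E\,L(Z)
&\le\kappa\varepsilon^2\sum_iA_i\,(\partial_ig_i)(\varepsilon\theta)+K\kappa^2b^2s^2\\
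&\le\kappa b^2s^2\Big(-\frac a{10}+K\kappa\Big).
\end{aligned}
$$
This is negative when $\kappa$ is small enough. $\square$

### A2.3. Bounded radii

Write $Z=(Z^{(1)},Z^{(2)})$, where $Z^{(1)}$ consists of the first three coordinates. Suppose that an estimator adds $\gamma(X^{(1)})$ to these coordinates and leaves the others unchanged. By independence, its noncoverage probability is
$$
E\,Q_c\{Z^{(1)}+\gamma(\theta^{(1)}+Z^{(1)})\},\qquad\text{where}\quad Q_c(z)=P\{N(z,Z^{(2)})>c\}.
$$
To show that coverage increases at radius $c$, we may therefore apply Proposition 1 to any increasing affine function of $Q_c$. Every such function is even. Under Condition 1, it also has zero off-diagonal entries in (ii).

**Lemma A3.** *Assume Condition 1 and fix $c_1<\infty$. The functions $L_c=(Q_c-1)/C_0(c)$, for $0<c\le c_1$, satisfy (i) and (ii) with $s=1$ and with common constants $(a,B)$.*

*Proof.* Choose $\rho$ such that $N(z)\le c_1$ implies $|z|\le\rho$. The expectation in (i) equals $E\{e^{|Z^{(1)}|}\mid N(Z)\le c\}$, which is at most $e^\rho$. The $i$th diagonal entry in (ii) equals $E\{1-Z_i^2\mid N(Z)\le c\}$.

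The function $t\mapsto P\{N(Z)\le c\mid Z_i=t\}$ is even and vanishes for $|t|>\rho$. It is log-concave, because marginals of log-concave functions are log-concave (Prékopa, 1973). Hence it is nonincreasing in $|t|$. The conditional law of $Z_i$ is therefore a mixture of standard normal laws truncated to intervals $[-t,t]$ with $t\le\rho$. Its second moment is at most $E(Z_1^2\mid|Z_1|\le\rho)<1$. $\square$

## A3. Simultaneous intervals

**Proof of Theorem 3.** Fix $j$ and write $u=u_j$. By the union bound, $1-C_0(c)\le2J\varphi(c)/c$. Hence, for every $\theta$,
$$
P_\theta(u'Z+\gamma_j>c)\le2J\varphi(c)/c. \tag{A6}
$$
Take $\theta=x_0-\tau u$. For $|x-x_0|\le1$, put $t=u'(x-x_0)+\tau$. Then $u'(x-\theta)=t$, and the density of $X$ at $x$ is at least $(2\pi)^{-(p-1)/2}e^{-1/2}\varphi(t)$.

As $\tau$ runs through $[c-2,c+1]$, the variable $t$ covers $[c-1,c]$. Put $m=\min\{\max(\gamma_j,0),1\}$, which does not depend on $\tau$. The event in (A6) occurs whenever $c-m<t\le c$, and
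$$
\int_{c-m}^c\varphi(t)\,dt=\varphi(c)\int_0^me^{cv-v^2/2}\,dv\ge e^{-1/2}\,\frac{\varphi(c)}c\,(e^{cm}-1).
$$
Integrating (A6) over $\tau\in[c-2,c+1]$ gives
$$
\int_{|x-x_0|\le1}E(e^{cm}-1)\,dx\le6\,e\,(2\pi)^{(p-1)/2}J .
$$
The same argument with $(-u,-\gamma_j)$ bounds the negative part. Adding the two bounds proves the theorem. $\square$

**Proof of Theorem 4.** For $c\ge1$, let $L_c=Q_c/P\{N(Z)>c\}$. We check (i) and (ii) with $s=c$ for large $c$. Note that
$$
2\bar\Phi(c)\le P\{N(Z)>c\}\le2J\bar\Phi(c).
$$

For (i), decompose $Z$ into its component along $u_j$ and the independent orthogonal component. This gives
$$
E\{e^{|Z|/c};\ |u_j'Z|>c\}\le K\,e^{1/(2c^2)}\,\bar\Phi(c-1/c)\le K\bar\Phi(c).
$$
Summing over $j$ proves (i), uniformly in $c\ge1$.

For (ii), fix $i\le3$. The $u_j$ span $\mathbb R^p$, so some $u_j$ has a nonzero $i$th coordinate $u_{ji}$. Since $E(Z_i^2\mid u_j'Z)\ge u_{ji}^2(u_j'Z)^2$,
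$$
E\{Z_i^2-1\mid N(Z)>c\}\ge\frac{u_{ji}^2c^2}{2J}-1 .
$$
Thus there are $a>0$ and $c_1\ge1$, depending only on $N$, such that (ii) holds with $s=c$ for all $c\ge c_1$.

For $c\le c_1$, use Lemma A3 with $s=1$. Decrease $a$ and increase $B$ so that they serve both families, and take $\varepsilon=\kappa/c_0$. For every $c\le c_0$ the relevant $s$ is at most $c_0$, so $\varepsilon\le\kappa/s$. Proposition 1 gives the strict increase in coverage.

Finally, let $e_1$ be the first coordinate vector of $\mathbb R^3$. By (A4), $|g_1(x)|\ge1/13$ when $|x-e_1|\le1/2$. Hence $|\gamma|\ge\kappa^2/(13c_0)$ on a ball of radius $c_0/(2\kappa)$. Equivalence of norms completes the proof. $\square$

## A4. The $\ell_q$ classification

Corollary 1 and Theorem 2, with their proofs, give part 2 of Theorem 5 for $q<2$ and $q=\infty$. From now on $2<q<\infty$. Rescale so that $\max_i\sigma_i=1$. Then
$$
N(z)^q=\sum_iw_i|z_i|^q,\qquad w_i=\sigma_i^q\in(0,1].
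$$

### A4.1. At most two smaller variances

**Lemma A4.** *Let $d\in\{1,2\}$, $Z\sim\mathcal N(0,I_d)$ and $H(z)=\sum_{i\le d}w_i|z_i|^q$. If*
$$
E\,H\{Z+\gamma(\theta+Z,U)\}\le E\,H(Z)\qquad\text{for all }\theta\in\mathbb R^d,
$$
*then $\gamma=0$ almost surely.*

*Proof.* For $\eta,\tau\in(0,1)$, put
$$
\pi(x)=\langle x\rangle^{-\eta}e^{-\tau\langle x\rangle},\qquad f(x)=\eta/\langle x\rangle+\tau .
$$
Then $|\nabla\log\pi|\le f\le2$. Together with (A1), this gives
$$
\pi(x-z)\ge e^{-2|z|}\pi(x),\qquad |\pi(x-z)-\pi(x)|\le\sqrt2\,\langle z\rangle^2e^{2|z|}f(x)\pi(x). \tag{A7}
$$

Let $D(z,v)=H(z+v)-H(z)-\nabla H(z)'v$, which is nonnegative by convexity. The function $v\mapsto\int_{-1}^1(|t+v|^q-|t|^q)\,dt$ is even and vanishes at zero. Its second derivative is
$$
q\{\operatorname{sgn}(1+v)|1+v|^{q-1}+\operatorname{sgn}(1-v)|1-v|^{q-1}\}\ge2q .
$$
Therefore $\int_{[-1,1]^d}D(z,v)\,dz\ge q\sum_iw_iv_i^2$. Also $\int\nabla H(z)\varphi(z)\,dz=0$. Combining these facts with (A7), we find constants $b,K>0$, free of $(\eta,\tau,x,v)$, such that
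$$
\begin{aligned}
\int\{H(z+v)-H(z)\}\varphi(z)\pi(x-z)\,dz
&\ge\pi(x)\{2b|v|^2-Kf(x)|v|\}\\
&\ge\pi(x)\{b|v|^2-K^2f(x)^2/(4b)\}.
\end{aligned}
$$

Integrate the assumed risk inequality against $\pi(\theta)$ and substitute $x=\theta+z$. Both integrated risks are finite, because $\pi$ is integrable. We obtain
$$
\int E|\gamma(x,U)|^2\pi(x)\,dx\le K\eta^2\int\langle x\rangle^{-2-\eta}\,dx+K\tau^2\int|x|^{-\eta}e^{-\tau|x|}\,dx .
$$
Since $d\le2$, the first term is at most $K\eta$. For fixed $\eta$, the second is a constant times $\tau^{2+\eta-d}$. Let $\tau\downarrow0$ and then $\eta\downarrow0$. Monotone convergence gives $\int E|\gamma(x,U)|^2\,dx=0$. $\square$

**Proof of Theorem 5, part 2.** Suppose that $d\le2$ and that $C_\delta\ge C_0$ everywhere. The dual exponent $q^*$ is below $2$, so $\sum_i\sigma_i^2a_i^2\le\|a\|_{q^*}^2$. Every coordinate vector with $\sigma_i=1$ is therefore widest. By Theorem 1, $\gamma_i=0$ almost surely for these coordinates. This settles the case $d=0$.

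Stochastic domination implies $E\,N(Z+\gamma)^q\le E\,N(Z)^q$. Cancel the contributions of the unchanged coordinates, set their means to zero, and include them in $U$. Lemma A4 shows that the other coordinates of $\gamma$ vanish as well. $\square$

### A4.2. At least three smaller variances

**Proof of Theorem 5, part 1.** Relabel so that $v=\max_{i\le3}\sigma_i^2<1$. Condition 1 holds. Define
$$
h(z)=\sum_{i\le3}w_i|z_i|^q,\qquad R=\Big(\sum_{i>3}w_i|Z_i|^q\Big)^{1/q},\qquad G(r)=P(R>r).
$$
Then $Q_c(z)=G\{r_c(z)\}$, where $r_c(z)=\max\{c^q-h(z),0\}^{1/q}$.

*Step 1: the hazard rate of $R$.* Write $R=n\chi$. Here $\chi=|Z^{(2)}|$, and $n$ is a continuous positive function of the independent direction $Z^{(2)}/|Z^{(2)}|$. The maximum of $n$ is $1$, because $q>2$ and some $w_i$ with $i>3$ equals $1$.

Let $G_0$ and $\lambda_0$ be the survival function and hazard rate of $\chi$. The hazard rate of $R$ is
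$$
\lambda(r)=\frac{E\{n^{-1}\lambda_0(r/n)\,G_0(r/n)\}}{E\,G_0(r/n)} .
$$
It is bounded on bounded intervals. As $r\to\infty$, we have $\lambda_0(r)/r\to1$. Moreover, for every small $\epsilon>0$,
$$
P(n>1-\epsilon/2)>0,\qquad \frac{G_0\{r/(1-\epsilon)\}}{G_0\{r/(1-\epsilon/2)\}}\to0 .
$$
The weights $G_0(r/n)$ thus concentrate on $n>1-\epsilon$. Since $n$ is bounded away from zero, $\lambda(r)/r\to1$.

Choose $\eta>0$ with $(1+\eta)v<1$. Then choose $c_1\ge12$ such that
$$
r/2\le\lambda(r)\le(1+\eta)r\qquad(r\ge c_1/2). \tag{A8}
$$
For $c\ge c_1$, define
$$
L_c(z)=c^{q-2}\Big\{\frac{Q_c(z)}{G(c)}-1\Big\}=c^{q-2}\{e^{\Lambda(z)}-1\},\qquad \Lambda(z)=\int_{r_c(z)}^c\lambda(r)\,dr .
$$
We check (i) and (ii) with $s=1$, uniformly in $c\ge c_1$.

*Step 2: condition (i).* Write $r=r_c(z)$, so that $r\le c$ and $c^q\le r^q+h(z)$. Since $q>2$,
$$
c^2-r^2\le c^2\{1-(r/c)^q\}\le c^{2-q}h(z),\qquad c^2-r^2\le h(z)^{2/q}\le v|z|^2 .
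$$
On $[0,c]$ we have $\lambda\le Kc$. Hence
$$
\Lambda(z)\le Kc(c-r)\le K(c^2-r^2)\le Kc^{2-q}h(z).
$$
By (A8) and local boundedness of $\lambda$, we also have $\Lambda(z)\le K+(1+\eta)v|z|^2/2$. Using $e^\Lambda-1\le\Lambda e^\Lambda$, we conclude that
$$
0\le L_c(z)\le K\,h(z)\exp\{(1+\eta)v|z|^2/2\}.
$$
Since $(1+\eta)v<1$, condition (i) follows.

*Step 3: condition (ii).* Let $V=Z^{(1)}$, fix $i\le3$, and obtain $\tilde V$ by replacing $V_i$ with an independent copy. Then
$$
E\{(V_i^2-1)L_c(V)\}=\tfrac12E\big[(V_i^2-\tilde V_i^2)\{L_c(V)-L_c(\tilde V)\}\big].
$$
The integrand on the right is nonnegative, because $L_c$ is nondecreasing in $|z_i|$.

Consider the event on which $2\le|V_i|\le3$, $|\tilde V_i|\le1$, and the other two coordinates lie in $[-1,1]$. Its probability is positive and free of $c$. On this event,
$$
h(V)\le3^{q+1}\le(c/2)^q,\qquad h(V)-h(\tilde V)\ge w_i .
$$
It follows that $r_c(V)\ge c/2$ and $r_c(\tilde V)-r_c(V)\ge w_i/(qc^{q-1})$. By (A8), $\lambda\ge c/4$ between these two radii. Therefore
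$$
L_c(V)-L_c(\tilde V)\ge c^{q-2}\{\Lambda(V)-\Lambda(\tilde V)\}\ge\frac{w_i}{4q}.
$$
This proves (ii).

*Step 4: conclusion.* Lemma A3 supplies (i) and (ii) for $0<c\le c_1$. Choose $(a,B)$ to serve both families, and apply Proposition 1 with $s=1$ and $\varepsilon=\kappa$. The estimator that adds $\kappa^2g(\kappa X^{(1)})$ to the first three standardized coordinates has $C_\delta(\theta,c)>C_0(c)$ for every $\theta$ and every $c>0$. $\square$
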